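\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst,float,amsmath,amssymb,amsthm,cite,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newenvironment{proofbody}{\par\noindent\ignorespaces}{\qed\par\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\K}{\mathbb K}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bo}{\boldsymbol o}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
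\newcommand{\cT}{\mathcal T}
\newcommand{\Cadd}{\mathcal C_{\mathrm{add}}}
\newcommand{\Cve}{\mathcal C^{\mathrm{ve}}}
\newcommand{\Cwk}{\mathcal C^{\mathrm{wk}}}
\newcommand{\Rcut}{\mathcal R_{\mathrm{cut}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Capacity Meets Marton's Conjecture:\\ Distributed Linear Computation at the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed linear computation, users hold linear functions of the same data over $\Fq$, and each sends a single message to a server that needs a further linear function. Repair of a linear storage code is a special case. We ask when the cut-set bound is the capacity, a question that Sun answered for three users and two data symbols. We prove that for any number of users holding one symbol each, any coefficients and any demand, nonlinear coding never helps to reach this bound. If arbitrary codes approach it, even with success probability only $q^{-o(L)}$ at block length $L$, then so do zero-error codes that are linear over the prime subfield. The same holds when the users hold the nodes of a linear MDS array code. The proof rests on Marton's conjecture, now a theorem of Gowers, Green, Manners and Tao. As a consequence, we determine exactly which scalar MDS codes can be repaired at the cut-set bound, over every finite field and for any numbers of helpers and failures: the failed nodes must satisfy a semistability condition over the field generated by the helpers' cross-ratios. Above the bound the picture changes. If three users hold $a$, $b$ and $a+b$ and the demand is $a-b$, the zero-error capacity is known to be $2$. We show that the vanishing-error capacity is at most $1.99$ in every characteristic $p\geq5$, which answers a question of Sun in the negative.
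\end{abstract}

\allowdisplaybreaks
\emergencystretch=3em

\section{Introduction}\label{sec:intro}

Whether a linear problem is best solved by a linear code is a recurring question in network information theory. K\"orner and Marton showed that linear codes are optimal for computing the sum of two symmetric binary sources~\cite{KM}. Dougherty, Freiling and Zeger showed that they can fall short in general networks~\cite{DFZ}. In distributed storage the benchmark is the cut-set bound~\cite{Dimakis,Cadambe}, and most of what is known about reaching it concerns schemes that are linear over a subfield~\cite{SPDC,GW,TYB}. That restriction has a cost, since Con and Tamo found nonlinear repair schemes that outperform every linear one~\cite{CT}. It has therefore been unclear whether an obstruction to linear repair at the cut-set bound says anything about capacity. We show that it does.

We use the model of Sun~\cite{Sun}. The data are a uniform vector $\bw\in\Fq^\mu$, where $q=p^n$ and $p$ is prime. Each of $K$ users holds an observation $\mathbf H_k\bw$, and a server needs the demand $\mathbf D\bw$. A user encodes $L$ independent instances of its observation into one message. The least total communication per instance, as $L$ grows, is the \emph{capacity}. A code is \emph{additive} if it is linear over $\Fp$.

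\subsection{From the four-line instance to general configurations}

The main example of~\cite{Sun} is the \emph{four-line instance}, with observations $a$, $b$, $a+b$ and demand $a+\lambda b$. Sun proved that its capacity equals the cut-set bound $3/2$ precisely when $\lambda\notin\Fp$, under both zero error and vanishing error, and that an additive code attains the bound in that case. His converse writes an element of $\Fp$ as an integer and controls repeated sums by inequalities of Pl\"unnecke--Ruzsa type. For the \emph{harmonic} values $\lambda\in\{-1,2,1/2\}$ he proved that the zero-error capacity is $2$. With vanishing error he placed it in $[12/7,2]$, and he asked whether the server must still learn essentially all the data.

In this instance, then, three kinds of codes agree on whether the cut-set bound can be reached: additive codes, zero-error codes and vanishing-error codes. Is this agreement a general law, and does it continue above the bound? We prove that it is a law for every configuration of scalar observations, and that above the bound it fails already for four lines.

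\subsection{Main results and techniques}

\begin{enumerate}
\item \emph{Additive codes suffice at the cut-set bound.} Let each user hold one symbol, or one node of a linear MDS array code, and let the demand be arbitrary. Every minimal point of the cut-set region that arbitrary codes approach with success probability $q^{-o(L)}$ is approached by zero-error additive codes (Theorem~\ref{thm:main} and Corollary~\ref{cor:scalar}).
\item \emph{All scalar MDS codes.} For $h$ failed nodes and $K$ helpers, the cut-set bound is the capacity if and only if the parity-check matrix satisfies an explicit rank condition (Theorem~\ref{thm:mds}). For one failure, the condition is that the coefficients of the failed node be linearly independent over the cross-ratio field of the helpers.
\item \emph{Zero error costs rate above the bound.} For $p\geq5$, every four-line instance has vanishing-error capacity at most $1.99$ (Theorem~\ref{thm:gap}). For harmonic $\lambda$ the two error criteria thus give different capacities, although the problem is linear and the data are uniform.
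\end{enumerate}
Some hypothesis on the observations is needed in the first result. We give a binary instance with vector observations in which a nonlinear code meets the cut-set bound and additive codes stay away from it (Proposition~\ref{prop:fano}).

The difficulty in the first result is that capacity is a limit. An excess rate $\epsilon$ changes the size of a bin by the exponential factor $q^{\epsilon L}$, so arguments that count bins exactly do not apply. We show that a nearly tight cut gives a random walk inside each bin whose steps are nearly independent of its position. At a suitable time scale the law of this walk has small doubling. Marton's conjecture, also known as the polynomial Freiman--Ruzsa conjecture and proved in~\cite{GGMT1,GGMT2}, then supplies a subspace, and its polynomial bounds keep the loss at $o(L)$.

Several steps adapt known devices. Conditioning on correct decoding is a standard route to strong converses~\cite{TW}. The choice of a dyadic scale follows the asymmetric Balog--Szemer\'edi--Gowers theorem~\cite[Theorem~2.35]{TV}, and the use of conditionally independent copies follows its entropic counterpart~\cite{Tao}.

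\subsection{Connection to repair}

When the users are surviving nodes of a linear storage code and the demand consists of the lost nodes, the sum-rate is the repair bandwidth per codeword. Tamo, Ye and Barg constructed Reed--Solomon codes that meet the cut-set bound, for one or several failures, and showed that linear repair at the bound forces a subspace to be invariant under a subfield~\cite{TYB}. Fang, Qiu, Xia and Fu~\cite{FQXF} and Li~\cite{Li} identified this subfield, for Reed--Solomon codes, as a cross-ratio field. They obtained the condition of Example~\ref{ex:rs} below for linear repair of one symbol of one codeword. The linear algebra in the converse of Theorem~\ref{thm:mds} is an approximate, multiple-failure form of their argument.

The closest predecessor of Theorem~\ref{thm:main} is also in~\cite{Li}: a zero-error scheme that repairs one Reed--Solomon symbol with \emph{exact equality} in the cut-set bound induces an additive one. Theorem~\ref{thm:main} permits excess rate and errors, and it covers every scalar linear code and every linear demand. The field is fixed throughout. The results of~\cite{CT,SunGeneric}, which approach the cut-set bound as the field grows, concern a different limit.

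\section{Problem Statement}\label{sec:model}

\subsection{Codes and capacity regions}

An instance consists of matrices $\mathbf H_1,\ldots,\mathbf H_K,\mathbf D$ over $\Fq$, each with $\mu$ columns and independent rows. For $\cS\subseteq[K]$, let $\mathbf H_{\cS}$ be the stack of the $\mathbf H_k$ with $k\in\cS$, and put $\cH_{\cS}=\row(\mathbf H_{\cS})$ and $\cH_k=\row(\mathbf H_k)$. We assume $\row(\mathbf D)\subseteq\cH_{[K]}$.

In a code of block length $L$, the input $\bw_1,\ldots,\bw_L\in\Fq^\mu$ is uniform. User $k$ applies an arbitrary map $\phi_k$ to $(\mathbf H_k\bw_i)_{i\leq L}$ and sends the result $X_k\in\mathcal X_k$. Its rate is $L^{-1}\log_q|\mathcal X_k|$. The server applies a decoder to $X=(X_1,\ldots,X_K)$, and the code \emph{succeeds} if the output is $(\mathbf D\bw_i)_{i\leq L}$. Randomized codes are no stronger, because the randomness can be fixed at its best value.

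As in~\cite{Sun}, $\Cadd$, $\mathcal C$ and $\Cve$ denote the closed, upward closed regions of rate tuples achievable by zero-error additive codes, by zero-error codes and by codes with vanishing error. We add a more permissive region. A tuple $R=(R_1,\ldots,R_K)$ lies in the \emph{weak region} $\Cwk$ if, for every $\epsilon>0$, some code of some block length $L$ has
\begin{equation}\label{eq:weak}
\text{rates at most }R_1+\epsilon,\ldots,R_K+\epsilon\qquad\text{and}\qquad\Pr(\text{success})\geq q^{-\epsilon L}.
\end{equation}
Each region has a capacity, which is its least sum-rate.

\subsection{Tight cuts and isolated users}

The \emph{cut-set region} $\Rcut$ consists of the nonnegative tuples with
\begin{equation}\label{eq:cut}
\sum_{k\in\cS}R_k\ \geq\ c(\cS):=\rank\begin{bmatrix}\mathbf D\\ \mathbf H_{\cS^c}\end{bmatrix}-\rank\mathbf H_{\cS^c}\qquad\text{for all }\cS\subseteq[K].
\end{equation}
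Its least sum-rate is the \emph{cut-set bound}. We have
\[
\Cadd\subseteq\mathcal C\subseteq\Cve\subseteq\Cwk\subseteq\Rcut,
\]
where the last inclusion is checked in~\eqref{eq:weakcut}. A tuple of $\Rcut$ is \emph{minimal} if no coordinate can be lowered without leaving $\Rcut$. A set $\cS$ is \emph{tight} at $R$ if it satisfies~\eqref{eq:cut} with equality. User $k$ is \emph{isolated} at $R$ if some tight set $\cS$ has $\cH_k\cap\cH_{\cS^c}=\{\boldsymbol 0\}$.

Call the observations \emph{matroidal} if $\cH_k\cap\cH_{\cS}$ is $\{\boldsymbol 0\}$ or $\cH_k$ for all $k$ and $\cS$. One-dimensional observations are always matroidal. So are the nodes of a linear MDS array code.

\subsection{The MDS instance}\label{sec:mdsmodel}

Let $(x_1,\ldots,x_K,y_1,\ldots,y_h)$ be a uniform codeword of a $[K+h,\mu]$ linear MDS code over $\Fq$. User $k$ holds $x_k$, and the demand is $(y_1,\ldots,y_h)$. We assume $1\leq h<\mu<K$, since for $h\geq\mu$ or $K=\mu$ a download of $\mu$ symbols meets the cut-set bound. Put $r=K+h-\mu$, so that $h<r<K$. Here
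\[
c(\cS)=\min\{h,\max\{0,|\cS|-r+h\}\}.
\]
In particular every $r$ users must send $h$ symbols. Averaging over these sets shows that the cut-set bound is $Kh/r$ and that it is met only at $(h/r,\ldots,h/r)$.

Take a parity-check matrix
\begin{equation}\label{eq:parity}
[\,\mathbf I_r\mid\mathbf G\mid\mathbf B\,],\qquad\mathbf G\in\Fq^{r\times(K-r)},\quad\mathbf B\in\Fq^{r\times h}.
\end{equation}
By the MDS property, no entry of $\mathbf G$ is zero and $\rank\mathbf B=h$. Rescale the checks and the users' symbols so that the first row and the first column of $\mathbf G$ consist of ones. This replaces $G_{ij}$ by the cross-ratio $G_{ij}G_{11}/(G_{i1}G_{1j})$. From now on $\mathbf G$ and $\mathbf B$ denote the rescaled matrices. The \emph{cross-ratio field} $\K$ is the subfield of $\Fq$ generated by the entries of $\mathbf G$.

The four-line instance, with $\lambda\in\Fq\setminus\{0,1\}$, is the case $(K,\mu,h)=(3,2,1)$.

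\section{Main results}\label{sec:results}

\subsection{The main theorem}

\begin{theorem}[Additive codes suffice]\label{thm:main}
Let $R\in\Rcut$, and suppose that every user with $R_k>0$ is isolated at $R$. If $R\in\Cwk$, then $R\in\Cadd$.

More precisely, there is a constant $C_0$, depending only on $p$ and $K$, such that a single code satisfying~\eqref{eq:weak} with $0<\epsilon\leq1/4$ implies
\[
\Big(R_k+\frac{C_0\,\mu}{\log_2(1/\epsilon)}\Big)_{k\in[K]}\in\Cadd.
\]
\end{theorem}

Section~\ref{sec:proofmain} contains the proof. To see the idea, suppose that there is no slack and no error. Draw two inputs with the same messages, and let $\bz$ be their difference. A tight cut $\cS$ forces the law of $\bz$ to depend on the first input only through the observations outside $\cS$. An isolated user's observation is independent of these. Its bins are therefore invariant under every change that $\bz$ can make to its observation, and so under the subspace that these changes generate. The observation modulo this subspace determines the user's message and is known to the server. What remains is to deliver linear functions to the server, and linear codes do that optimally. With slack, the generated subspace may be the whole space, and Marton's conjecture is what replaces it.

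\begin{corollary}[Scalar observations and MDS array codes]\label{cor:scalar}
Let the observations be matroidal and the demand arbitrary. Then $\Cadd$, $\mathcal C$, $\Cve$ and $\Cwk$ contain the same minimal points of $\Rcut$. If one of their four capacities equals the cut-set bound, all do. If one of the four regions equals $\Rcut$, all do.
\end{corollary}

\begin{proof}
Let $R$ be minimal and $R_k>0$. Then $k$ lies in a tight set $\cS$. If $\cH_k\subseteq\cH_{\cS^c}$, then $c(\cS\setminus\{k\})=c(\cS)$, and $R$ violates~\eqref{eq:cut} for $\cS\setminus\{k\}$. So user $k$ is isolated, and Theorem~\ref{thm:main} applies. Finally, tuples of least sum-rate are minimal, and every tuple of $\Rcut$ dominates a minimal one.
\end{proof}

The corollary includes an exponential strong converse. If additive codes do not approach a minimal point, then in some neighborhood of that point the success probability of every code decays exponentially in $L$.

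\subsection{Scalar MDS codes}

\begin{theorem}[Cut-set optimality of MDS codes]\label{thm:mds}
For the MDS instance, the following are equivalent.
\begin{enumerate}
\item Some tuple of $\Cwk$ has sum-rate $Kh/r$.
\item Some zero-error additive code has rate exactly $h/r$ for every user.
\item For every $t\in[r]$ and every $\mathbf Q\in\K^{t\times r}$ of rank $t$,
\begin{equation}\label{eq:stable}
\rank_{\Fq}(\mathbf Q\mathbf B)\ \geq\ \frac{th}{r}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[One failure]\label{cor:one}
Let $h=1$. If the $r$ entries of $\mathbf B$ are linearly independent over $\K$, all four regions equal $\Rcut$. Otherwise all four capacities exceed $K/r$.
\end{corollary}

Both are proved in Section~\ref{sec:proofmds}. Condition~\eqref{eq:stable} says that the column space of $\mathbf B$ occupies at most a fraction $h/r$ of the dimension of any subspace of $\Fq^r$ defined over $\K$. This is the semistability condition that defines a period domain over a finite field~\cite{DOR}, and for $h=1$ the domain is Drinfeld's upper half-space. The condition always fails when $\K=\Fq$, since some nonzero row annihilates $\mathbf B$.

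\begin{example}[Four lines]
With $s=a+b$ and $y=a+\lambda b$, the rescaled checks are
\[
\frac a\lambda+b-\frac y\lambda=0,\qquad\frac s{\lambda-1}+b-\frac y{\lambda-1}=0.
\]
Thus $\K=\Fp$, and the entries of $\mathbf B$ are independent exactly when $\lambda\notin\Fp$. This is the criterion of~\cite{Sun}.
\end{example}

\begin{example}[Reed--Solomon codes]\label{ex:rs}
Let $h=1$ and $\mu\geq3$, with helper points $\alpha_1,\ldots,\alpha_K$ and failed point $\beta$. Apply a projective map so that $\alpha_1=0$, $\alpha_{r+1}=\infty$ and $\alpha_{r+2}=1$. Lagrange interpolation gives $G_{ij}=\alpha_{r+j}/(\alpha_{r+j}-\alpha_i)$ for $j\geq2$ and, up to a common factor, $B_i=1/(\beta-\alpha_i)$. So $\K$ is generated by the finite helper points. By partial fractions, the cut-set bound is the capacity if and only if $[\K(\beta):\K]\geq r$. The condition found for linear repair in~\cite{FQXF,Li} thus governs all schemes, on any number of codewords.
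\end{example}

\subsection{Above the cut-set bound}

\begin{theorem}[Zero error and vanishing error differ]\label{thm:gap}
Let $p\geq5$. For every $\lambda\in\Fq\setminus\{0,1\}$, the vanishing-error capacity of the four-line instance is at most $1.99$. For harmonic $\lambda$ it is therefore strictly less than the zero-error capacity, which is $2$ by~\cite[Theorem~4]{Sun}.
\end{theorem}

The code is given in Section~\ref{sec:proofgap}. Sun's converse starts from two inputs with equal messages and equal demands, and swaps one observation to obtain two inputs with equal messages and different demands. In our code the first kind of collision needs one rare event, whereas the second needs two. The first therefore saves more than the second costs. The underlying asymmetry between sums and differences is familiar in additive combinatorics~\cite{Ruzsa,LP}, and the code combines quantization with linear hashing in the manner of~\cite{KM,AH}.

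\subsection{Observations that are not matroidal}

\begin{proposition}[Isolation cannot be dropped]\label{prop:fano}
Index seven users by the nonzero vectors $\bv\in\F_2^3$. The data are $\be\in\F_2^3$ and seven bits $t_{\bv}$. User $\bv$ holds $t_{\bv}$ and the class of $\be$ modulo $\bv$, and the demand is $\be+\sum_{\bv}t_{\bv}\bv$. Then $\mathcal C=\Rcut$ and the capacity is $7$, but the additive capacity is at least $15/2$.
\end{proposition}

This is proved in Section~\ref{sec:prooffano}. Table~\ref{tab:summary} sets the results beside earlier ones.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{3.6cm}p{5.6cm}p{5.6cm}}
\toprule
Question & Earlier work & Here\\
\midrule
Do additive codes suffice at the cut-set bound? & four lines~\cite{Sun}; one Reed--Solomon symbol, exact equality, zero error~\cite{Li} & all matroidal observations, all demands, excess rate $o(1)$, success probability $q^{-o(L)}$\\
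Which scalar MDS codes reach it? & $[4,2]$ codes~\cite{Sun}; Reed--Solomon codes, one failure, one codeword~\cite{FQXF,Li} & all codes, any number of failures and of codewords\\
Harmonic capacity with vanishing error & in $[12/7,2]$~\cite{Sun} & at most $1.99$ for $p\geq5$\\
\bottomrule
\end{tabular}
\caption{Comparison with earlier results.}\label{tab:summary}
\end{table}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

In this subsection, ranks and dimensions are over $\Fp$ and entropies are in base $p$. We use two known theorems.

\begin{fact}[Gowers, Green, Manners and Tao~\cite{GGMT2}]\label{fact:pfr}
For each prime $p$ there is a constant $C=C(p)$ with the following property. Let $Y,Y'$ be independent and identically distributed in a finite $\Fp$-vector space. Then some subspace $U$, with quotient map $\pi$, satisfies
\[
H(\pi Y)+\big[\dim U-H(Y\,|\,\pi Y)\big]\ \leq\ C\,\big[H(Y-Y')-H(Y)\big].
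\]
\end{fact}

This is the entropy form of Marton's conjecture. It is stated in~\cite{GGMT2} as $d[Y;Z]=O(p^3)\,d[Y;Y']$ for $Z$ uniform on $U$, where $d[Y;Z]=H(Y-Z)-\frac12H(Y)-\frac12H(Z)$ for independent $Y,Z$. Since $H(Y-Z)=H(\pi Y)+\dim U$, our left side equals $2d[Y;Z]$.

\begin{fact}[Rado's theorem with defect~{\cite[Section~11.2]{Oxley}}]\label{fact:rado}
Let $\mathcal A_1,\ldots,\mathcal A_K$ be subspaces of a finite vector space, and let $b_1,\ldots,b_K$ be nonnegative integers. The largest dimension spanned by a choice of at most $b_k$ vectors from each $\mathcal A_k$ is
\[
\min_{\cS\subseteq[K]}\Big(\sum_{k\in\cS}b_k+\dim\sum_{k\notin\cS}\mathcal A_k\Big).
\]
\end{fact}

Fix a code satisfying~\eqref{eq:weak}. Put $\ell=nL$, $N=\mu\ell$ and $m_k=\log_p|\mathcal X_k|$, so that $m_k\leq(R_k+\epsilon)\ell$. Write $\bw\in\Fp^N$ for the whole input, and regard $\mathbf H_k$ and $\mathbf D$ as $\Fp$-linear maps on it. This multiplies their ranks by $\ell$. For matrices $\mathbf A,\mathbf A'$ with $N$ columns, let
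\[
\rank(\mathbf A\,|\,\mathbf A')=\dim(\row\mathbf A+\row\mathbf A')-\dim\row\mathbf A'.
\]
The \emph{deficiency} of a distribution of $\bw$ is $N-H(\bw)$.

\begin{lemma}[Entropy and rank]\label{lem:def}
If $\bw$ has deficiency $\Delta$, then
\[
\rank(\mathbf A\,|\,\mathbf A')-\Delta\ \leq\ H(\mathbf A\bw\,|\,\mathbf A'\bw)\ \leq\ \rank(\mathbf A\,|\,\mathbf A').
\]
In particular, $I(\mathbf A\bw;\mathbf A'\bw)\leq\Delta$ if the two row spaces meet only in $\boldsymbol 0$.
\end{lemma}

\begin{proof}
Expand $H(\bw)=H(\mathbf A'\bw)+H(\mathbf A\bw\,|\,\mathbf A'\bw)+H(\bw\,|\,\mathbf A\bw,\mathbf A'\bw)$. Each term is at most its value under the uniform distribution, and the three shortfalls add up to $\Delta$. For the last claim, $\rank(\mathbf A\,|\,\mathbf A')=\rank\mathbf A\geq H(\mathbf A\bw)$.
\end{proof}

From now on, let $\bw$ be uniform on the set of inputs on which the code succeeds. Its deficiency satisfies $\Delta\leq\epsilon\ell$, and $\mathbf D\bw$ is a function of $X$. Lemma~\ref{lem:def} gives
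\begin{equation}\label{eq:weakcut}
\sum_{k\in\cS}m_k\geq H(X\,|\,\mathbf H_{\cS^c}\bw)\geq H(\mathbf D\bw\,|\,\mathbf H_{\cS^c}\bw)\geq\ell\,c(\cS)-\Delta,
\end{equation}
which proves $\Cwk\subseteq\Rcut$. Let $\bw'$ be a conditionally independent copy of $\bw$ given $X$, and put $\bz=\bw'-\bw$. Then $\mathbf D\bz=\boldsymbol 0$.

\begin{lemma}[A tight cut decouples the difference]\label{lem:cut}
If user $k$ is isolated at $R$, then $I(\bz;\mathbf H_k\bw)\leq\delta$, where $\delta=(K+2)\epsilon\ell$.
\end{lemma}

\begin{proof}
Let $\cS$ be tight with $\cH_k\cap\cH_{\cS^c}=\{\boldsymbol 0\}$, and put $\bo=\mathbf H_{\cS^c}\bw$ and $\bo'=\mathbf H_{\cS^c}\bw'$. The messages $X_{\cS^c}$ are a function of $\bo$ and also of $\bo'$. Hence
\[
H(\bo'-\bo\,|\,\bo)\leq H(\bo'\,|\,X_{\cS^c})\leq\rank\mathbf H_{\cS^c}-H(X_{\cS^c}).
\]
Once $\bo'-\bo$ is known, the equations $\mathbf H_{\cS^c}\bz=\bo'-\bo$ and $\mathbf D\bz=\boldsymbol 0$ confine $\bz$ to an affine space of dimension $N-\rank\mathbf H_{\cS^c}-\ell\,c(\cS)$. So
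\[
H(\bz\,|\,\bo)\leq N-\ell\,c(\cS)-H(X_{\cS^c}).
\]
On the other hand, $H(\bz\,|\,\bw)=H(\bw'\,|\,X)=N-\Delta-H(X)$. Subtracting, and using that $\cS$ is tight,
\[
I(\bz;\bw\,|\,\bo)\leq H(X_{\cS}\,|\,X_{\cS^c})-\ell\,c(\cS)+\Delta\leq K\epsilon\ell+\Delta.
\]
Finally, $I(\bz;\mathbf H_k\bw)\leq I(\bo;\mathbf H_k\bw)+I(\bz;\bw\,|\,\bo)$, and the first term is at most $\Delta$ by Lemma~\ref{lem:def}.
\end{proof}

Set
\begin{equation}\label{eq:theta}
T=\big\lfloor\tfrac12\log_2(1/\epsilon)\big\rfloor\geq1,\qquad
\theta=\frac NT+2^T\delta\ \leq\ \ell\Big(\frac{4\mu}{\log_2(1/\epsilon)}+(K+2)\sqrt\epsilon\Big).
\end{equation}
Note that $\epsilon\ell\leq\theta$. The next lemma is the main step. After a cheap conditioning, it finds a linear function of a user's observation that nearly determines that user's message and is nearly known to the server.

\begin{lemma}[A linear function between $X_k$ and $X$]\label{lem:user}
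Let $R_k=0$ or let user $k$ be isolated at $R$, and put $\bu=\mathbf H_k\bw$. There are a finitely valued random variable $J$, jointly distributed with $\bw$, and an $\Fp$-linear map $\pi_j$ for each value $j$ of $J$, such that
\[
I(J;\bw)\leq\theta,\qquad H(X_k\,|\,\pi_J\bu,J)\leq(C+1)\theta,\qquad H(\pi_J\bu\,|\,X,J)\leq(C+1)\theta.
\]
\end{lemma}

\begin{proof}
If $R_k=0$, then $H(X_k)\leq\epsilon\ell$, and a constant $J$ with the zero map will do. So let user $k$ be isolated.

\emph{The walk.} Put $\bu'=\mathbf H_k\bw'$. Let $(\bu_i)_{i\in\mathbb Z}$ be the stationary Markov chain in which each pair $(\bu_{i-1},\bu_i)$ has the law of $(\bu,\bu')$. This pair is exchangeable, so the chain is reversible. It stays in one bin of $\phi_k$, because $\phi_k(\bu)=\phi_k(\bu')$. Its steps $\bv_i=\bu_i-\bu_{i-1}$ satisfy $I(\bu_{i-1};\bv_i)\leq\delta$ by Lemma~\ref{lem:cut}. The chain rule and the Markov property give, for every $m\geq1$,
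\begin{equation}\label{eq:walk}
I(\bu_0;\bu_m-\bu_0)\leq\sum_{i=1}^mI(\bu_0,\bv_1,\ldots,\bv_{i-1};\bv_i)=\sum_{i=1}^mI(\bu_{i-1};\bv_i)\leq m\delta.
\end{equation}

\emph{The scale.} The quantity $g(m)=H(\bu_m\,|\,\bu_0)$ lies in $[0,N]$. By telescoping, some $m\in\{1,2,4,\ldots,2^{T-1}\}$ has $g(2m)-g(m)\leq N/T$. Fix this $m$. By stationarity and~\eqref{eq:walk},
\begin{equation}\label{eq:doubling}
H(\bu_m-\bu_{-m}\,|\,\bu_0)\leq H(\bu_{2m}-\bu_0)\leq g(2m)+2m\delta\leq g(m)+\theta.
\end{equation}
Given $\bu_0=j$, the displacements $\bu_m-\bu_0$ and $\bu_{-m}-\bu_0$ are independent, and by reversibility they have the same law. Apply Fact~\ref{fact:pfr} to this law, and call the resulting subspace $U_j$ and its quotient map $\pi_j$.

\emph{The conditioning variable.} The subspace $U_j$ depends on the starting point, which is too informative to condition on. We use a substitute. Starting from the actual $\bu$, take $m$ steps of the walk with fresh randomness, the first being a draw from the law of $\bu$ given the actual messages $X$. Call the endpoint $\widetilde\bu$. Then $\widetilde\bu$ is independent of $\bw$ given $X$, and $\phi_k(\widetilde\bu)=X_k$. By reversibility, $(\widetilde\bu,\bu)$ has the law of $(\bu_0,\bu_m)$.

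Put $\bs=\bu-\widetilde\bu$. Draw $J$ from the conditional law of $\widetilde\bu$ given $\bs$, again with fresh randomness. Then $(J,\bs)$ has the law of $(\bu_0,\bu_m-\bu_0)$. So $H(\bs\,|\,J)=g(m)$ and, by~\eqref{eq:walk},
\begin{equation}\label{eq:cheap}
I(J;\bw,\widetilde\bu)=I(J;\bs)\leq m\delta\leq\theta.
\end{equation}
This gives the first claim. Write $\pi=\pi_J$, and let $\bar d$ be the mean of $\dim U_J$. Averaging Fact~\ref{fact:pfr} over $J$ and using~\eqref{eq:doubling},
\[
H(\pi\bs\,|\,J)+\big[\bar d-H(\bs\,|\,\pi\bs,J)\big]\leq C\theta.
\]
The bracket is at least $0$ and at least $\bar d-g(m)$. Therefore
\begin{equation}\label{eq:pfr}
H(\pi\bs\,|\,J)\leq C\theta,\qquad H(\pi\bs\,|\,J)+\bar d-g(m)\leq C\theta.
\end{equation}

\emph{The linear function nearly determines the message.} By~\eqref{eq:cheap}, and because $X_k$ is a function of $\widetilde\bu$ and also of $\bu$,
\begin{align*}
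g(m)-\theta\leq H(\bu\,|\,\widetilde\bu,J)
&\leq H(\pi\bs\,|\,J)+H(\bu\,|\,\pi\bu,X_k,J)\\
&=H(\pi\bs\,|\,J)+H(\bu\,|\,\pi\bu,J)-H(X_k\,|\,\pi\bu,J).
\end{align*}
Since $H(\bu\,|\,\pi\bu,J)\leq\bar d$, the second claim follows from~\eqref{eq:pfr}.

\emph{The server nearly knows the linear function.} Since $\pi\bu=\pi\widetilde\bu+\pi\bs$,
\[
H(\pi\bu\,|\,X,J)\leq H(\pi\bs\,|\,J)+I(\widetilde\bu;\bw\,|\,X,J).
\]
Moreover, $I(\widetilde\bu;\bw\,|\,X)=0$ gives
\[
I(\widetilde\bu;\bw\,|\,X,J)\leq I(\widetilde\bu,J;\bw\,|\,X)=I(J;\bw\,|\,X,\widetilde\bu)\leq I(J;\bw,\widetilde\bu).
\]
The third claim now follows from~\eqref{eq:cheap} and~\eqref{eq:pfr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Fixing the maps.} Lemma~\ref{lem:user} gives a variable $J_k$ for each user. Generate them independently given $\bw$, so that $I(J_1,\ldots,J_K;\bw)\leq\sum_kI(J_k;\bw)\leq K\theta$. Condition on a value of $(J_1,\ldots,J_K)$, and let $\mathbf A_k$ be $\mathbf H_k$ followed by the map selected for user $k$. Under the conditional law of $\bw$, define
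\[
E=\big(N-H(\bw)\big)+\sum_kH(X_k\,|\,\mathbf A_k\bw)+\sum_kH(\mathbf A_k\bw\,|\,X).
\]
Further conditioning does not increase entropy, so the mean of $E$ is at most $(1+K+2K(C+1))\theta$. Fix a value for which $E$ is at most its mean. The conditional law is still supported on inputs on which the code succeeds.

\emph{From entropies to ranks.} Let $\mathbf A$ be the stack of all the $\mathbf A_k$, and let $\Delta'=N-H(\bw)$ be the new deficiency. By Lemma~\ref{lem:def},
\begin{equation}\label{eq:rank1}
\rank(\mathbf D\,|\,\mathbf A)\leq\Delta'+H(\mathbf D\bw\,|\,\mathbf A\bw)\leq\Delta'+H(X\,|\,\mathbf A\bw)\leq E.
\end{equation}
In the same way, for every $\cS\subseteq[K]$,
\begin{align}
\rank(\mathbf A\,|\,\mathbf A_{\cS^c})
&\leq\Delta'+H(X_{\cS^c}\,|\,\mathbf A_{\cS^c}\bw)+H(X_{\cS})+H(\mathbf A\bw\,|\,X)\nonumber\\
&\leq E+\sum_{k\in\cS}m_k.\label{eq:rank2}
\end{align}

\emph{The additive code.} By~\eqref{eq:rank2} and Fact~\ref{fact:rado}, we can choose at most $\lceil m_k\rceil$ vectors from each $\row\mathbf A_k$ that together span a subspace of codimension at most $E$ in $\row\mathbf A$. Since $\row\mathbf A_k\subseteq\row\mathbf H_k$, user $k$ can send the values of its chosen linear forms. By~\eqref{eq:rank1}, the span contains $\row\mathbf D$ after at most $2E$ rows of $\mathbf D$ are added to it. Each added row is a sum of $K$ linear forms, one available to each user, and the users send these as well.

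The result is a zero-error additive code in which user $k$ has rate at most $R_k+\epsilon+(1+2E)/\ell$. Repeating the original code on independent blocks preserves~\eqref{eq:weak}, so $\ell$ may be taken arbitrarily large. By~\eqref{eq:theta} and the inequality $\sqrt\epsilon\leq2/\log_2(1/\epsilon)$, this proves the quantitative statement. Letting $\epsilon\to0$ proves the first statement, since $\Cadd$ is closed.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:mds} and Corollary~\ref{cor:one}}\label{sec:proofmds}

Achievability uses the following characterization of full noncommutative rank.

\begin{fact}[\cite{FR,IQS}]\label{fact:nc}
Let $\K$ be a finite field, and let $\mathcal M$ be a vector space of linear maps between two $\K$-spaces of the same finite dimension. Suppose that $\dim\sum_{\Phi\in\mathcal M}\Phi(W)\geq\dim W$ for every subspace $W$ of the domain. Then, for some $d$, some $d\times d$ block matrix with blocks in $\mathcal M$ is invertible.\footnote{This is often stated for sufficiently large fields, and that case implies the general one. The hypothesis passes to finite extensions, because the smallest subspace that violates it by the largest amount is unique and hence Galois invariant. The conclusion descends, because an extension of degree $e$ embeds in $\K^{e\times e}$.}
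\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
Statement 2 implies statement 1. We show that 1 implies 3 and that 3 implies 2.

\emph{Alignment.} Assume statement 1. By Corollary~\ref{cor:scalar}, there is a sequence of zero-error additive codes with all rates at most $h/r+o(1)$. Put $V=\Fq^L$, $\ell=nL$ and $\sigma=1-h/r$, and take dimensions over $\Fp$. Choose a subspace $U_k\subseteq V$ of dimension $\sigma\ell-o(\ell)$ in the kernel of encoder $k$. Write $U\approx U'$ if $\dim(U+U')-\dim(U\cap U')=o(\ell)$ along the sequence. Define
\[
\Gamma=\Big\{\Big(\bx_i+\sum_jG_{ij}\bx_{r+j}\Big)_{i\in[r]}:\ \bx_k\in U_k\text{ for all }k\Big\}\subseteq V^r.
\]
If an element of $\Gamma$ equals $-\mathbf B\by$ with $\by\in V^h$, then by~\eqref{eq:parity} there is an input with demand $\by$ on which all messages vanish, so $\by=\boldsymbol 0$. Hence $\Gamma\cap\mathbf BV^h=\{\boldsymbol 0\}$ and $\dim\Gamma\leq(r-h)\ell=r\sigma\ell$.

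The subspace $\Gamma_0=U_1\times\cdots\times U_r$ therefore has codimension $o(\ell)$ in $\Gamma$. Projecting to coordinate $i$ gives $G_{ij}U_{r+j}\approx U_i$ for all $i,j$. The first row and column of $\mathbf G$ show that every $U_k\approx U_1$. Writing $U=U_1$, we get $G_{ij}U\approx U$ for all $i,j$.

\emph{The rank condition.} The elements $\gamma\in\Fq$ with $U+\gamma U\approx U$ are closed under sums and products, so they include all of $\K$. As $\K$ is a fixed finite set, the $\K$-subspace $\widehat U=\sum_{\gamma\in\K}\gamma U$ satisfies $\widehat U\approx U$. Now $\Gamma_0\oplus\mathbf BV^h$ has codimension $o(\ell)$ in $V^r$, and hence so does $\widehat U^r+\mathbf BV^h$. A matrix $\mathbf Q\in\K^{t\times r}$ of rank $t$ maps $V^r$ onto $V^t$ and maps $\widehat U^r$ into $\widehat U^t$. Therefore
\[
t\ell-o(\ell)\leq t\sigma\ell+\ell\,\rank_{\Fq}(\mathbf Q\mathbf B),
\]
which gives~\eqref{eq:stable}.

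\emph{An invertible map.} Assume statement 3, and let $e=[\Fq:\K]$. For $d\geq1$, put $L=rd$ and $M=ehd$. Each $\mathbf T\in\Fq^{L\times M}$ defines a $\K$-linear map
\[
\Phi_{\mathbf T}:\K^{M\times r}\to\Fq^{L\times h},\qquad\mathbf Z\mapsto\mathbf T\mathbf Z\mathbf B,
\]
between spaces of the same dimension $ehrd$. Let $\mathcal M$ be the space of these maps for $d=1$. For general $d$, they are exactly the $d\times d$ block matrices with blocks in $\mathcal M$.

We check the hypothesis of Fact~\ref{fact:nc}, with $d=1$. Let $W$ be a nonzero subspace of $\K^{M\times r}$. Let the rows of $\mathbf Q\in\K^{t\times r}$ be a basis for the span of all rows of all members of $W$, so that $\dim_\K W\leq Mt$. Taking $\mathbf T$ with a single nonzero entry shows that $\sum_{\mathbf T}\Phi_{\mathbf T}(W)$ contains every matrix whose rows lie in the $\Fq$-row space of $\mathbf Q\mathbf B$. Its dimension over $\K$ is thus at least
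\[
eL\,\rank_{\Fq}(\mathbf Q\mathbf B)\geq eL\,th/r=Mt.
\]
So some $\Phi_{\mathbf T}$, for some $d$, is invertible. Fix it.

\emph{Messages and decoding.} Write the block of user $k$ as a row $\bx_k\in\Fq^L$ and the demand as $\mathbf Y\in\Fq^{h\times L}$. Let $\Tr$ be the trace from $\Fq$ to $\K$, applied entrywise. User $k$ sends $\Tr(\bx_k\mathbf T)\in\K^M$, at rate $M/(eL)=h/r$. Since the entries of $\mathbf G$ lie in $\K$, the checks~\eqref{eq:parity} let the server compute $\Tr(\mathbf B\mathbf Y\mathbf T)$. If this matrix is zero, then for every $\mathbf Z$, with $\tr$ the matrix trace,
\[
\Tr\tr\big(\mathbf Y\,\Phi_{\mathbf T}(\mathbf Z)\big)=\tr\big(\Tr(\mathbf B\mathbf Y\mathbf T)\,\mathbf Z\big)=0.
\]
As $\Phi_{\mathbf T}$ is onto and the trace pairing is nondegenerate, $\mathbf Y=\boldsymbol 0$. The additive map $\mathbf Y\mapsto\Tr(\mathbf B\mathbf Y\mathbf T)$ is therefore injective, and the server recovers the demand.
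\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
For $h=1$, condition~\eqref{eq:stable} says that no nonzero row over $\K$ annihilates $\mathbf B$. This gives the second assertion. Now suppose that the condition holds, and let $R\in\Rcut$. By Theorem~\ref{thm:mds} the condition does not depend on the order of the users, so we may assume $R_1\leq\cdots\leq R_K$. Put $R_0=0$.

For $0\leq j<r$, let $R^{(j)}$ be the tuple with $j$ zeros followed by entries $1/(r-j)$. The last $r-j$ checks in~\eqref{eq:parity} do not involve the first $j$ users. Their user coefficients lie in $\K$, and their demand coefficients are independent over $\K$. The construction above, applied to these checks, gives $R^{(j)}\in\Cadd$. Finally, $R$ dominates
\[
\sum_{j=0}^{r-1}(r-j)(R_{j+1}-R_j)\,R^{(j)},
\]
whose weights are nonnegative and add up to $R_1+\cdots+R_r\geq1$. Time sharing gives $R\in\Cadd$.
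\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{sec:proofgap}

Each user will quantize its observation, leaving an error that is a linear image of a vector with prescribed statistics. The following lemma gives the resulting rate.

\begin{lemma}[Codes from quantization errors]\label{lem:noise}
Let $\lambda\in\Fp\setminus\{0,1\}$. Let $\xi_1,\xi_2,\xi_3$ be independent random elements of $\Fp$ with rational probabilities, not all constant. Put $\tau=\xi_1+\xi_2-\xi_3$ and $\eta=\xi_1+\lambda\xi_2$. Then the vanishing-error capacity of the four-line instance is at most
\[
2-\frac{H(\xi_1,\xi_2,\xi_3\,|\,\tau,\eta)-H(\eta\,|\,\tau)}{H(\tau)}.
\]
\end{lemma}

\begin{proof}
Use entropies in base $p$. Fix $\epsilon>0$, and let $M\to\infty$ through multiples of the denominators of the probabilities. Let $\ell$ be the least multiple of $n$ with $\ell\geq M(H(\tau)+\epsilon)$, and let $\ell'=\lceil M(H(\eta\,|\,\tau)+\epsilon)\rceil$. At block length $\ell/n$, the observations are vectors $\bo_1,\bo_2,\bo_3\in\Fp^\ell$ with $\bo_1+\bo_2=\bo_3$. Since $\lambda\in\Fp$, the demand is $\bo_1+\lambda\bo_2$.

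\emph{Two hash maps.} Let $\cT_k\subseteq\Fp^M$ be the set of vectors whose empirical distribution is the law of $\xi_k$, so that $\log_p|\cT_k|=MH(\xi_k)-o(M)$. Let $\bxi_k$ be uniform on $\cT_k$, independently for $k=1,2,3$, and define $\boldsymbol\tau$ and $\boldsymbol\eta$ coordinatewise. The joint empirical distribution of the $\bxi_k$ converges in probability to the product law. Indeed, they are i.i.d.\ sequences conditioned on an event of probability $M^{-O(1)}$.

Choose $\boldsymbol\Pi\in\Fp^{\ell\times M}$ and $\boldsymbol\Theta\in\Fp^{\ell'\times M}$ uniformly. Two distinct vectors collide under these maps with probabilities $p^{-\ell}$ and $p^{-\ell'}$. Note that $H(\xi_k)\leq H(\tau)$. For a sufficiently tight notion of typicality, the union bound shows that with probability $1-o(1)$:
\begin{enumerate}
\item no other member of $\cT_k$ has the image $\boldsymbol\Pi\bxi_k$, for each $k$;
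\item $\boldsymbol\tau$ is the unique typical vector with image $\boldsymbol\Pi\boldsymbol\tau$;
\item $\boldsymbol\eta$ is the unique vector jointly typical with $\boldsymbol\tau$ that has image $\boldsymbol\Theta\boldsymbol\eta$.
\end{enumerate}
Fix maps for which this probability is $1-o(1)$. Remove from each $\cT_k$ the fraction $o(1)$ of vectors that violate property 1. Then $\boldsymbol\Pi$ is injective on each $\cT_k$, and properties 2 and 3 still hold with probability $1-o(1)$.

\emph{Messages.} Give user $k$ a list of $\lceil Mp^\ell/|\cT_k|\rceil$ independent uniform vectors of $\Fp^\ell$, known to the server. The three lists are independent. The user finds the first entry $\bc_k$ for which
\[
\bo_k=\bc_k+\boldsymbol\Pi\bxi_k\quad\text{with }\bxi_k\in\cT_k,
\]
and sends its position. Users 1 and 2 also send $\boldsymbol\Theta\bxi_1$ and $\boldsymbol\Theta\bxi_2$. For every fixed input, each search fails with probability at most $\exp(-M)$. Given that none fails, the $\bxi_k$ are uniform on the $\cT_k$, and they are independent because the lists are.

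\emph{Decoding.} From $\bo_1+\bo_2=\bo_3$ the server gets $\boldsymbol\Pi\boldsymbol\tau=\bc_3-\bc_1-\bc_2$, and so $\boldsymbol\tau$. From $\boldsymbol\Theta\boldsymbol\eta=\boldsymbol\Theta\bxi_1+\lambda\boldsymbol\Theta\bxi_2$ it then gets $\boldsymbol\eta$. It outputs $\bc_1+\lambda\bc_2+\boldsymbol\Pi\boldsymbol\eta$, which is the demand. The error probability is $o(1)$ on average over the lists, and hence for some fixed lists.

\emph{Rate.} The users send $3\ell-M\sum_kH(\xi_k)+2\ell'+o(M)$ symbols of $\Fp$. Divide by $\ell$, and let $M\to\infty$ and then $\epsilon\to0$. The stated bound follows from $\sum_kH(\xi_k)=H(\tau)+H(\eta\,|\,\tau)+H(\xi_1,\xi_2,\xi_3\,|\,\tau,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $\lambda\notin\Fp$ the capacity is $3/2$, so let $\lambda\in\Fp$. Permuting the users and rescaling turns $\lambda=2$ and $\lambda=1/2$ into $\lambda=-1$~\cite[Section~2.3]{Sun}, and $-1\notin\{2,1/2\}$ when $p\geq5$. We may therefore assume $\lambda\notin\{0,1,2,1/2\}$.

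Let $A_1,A_2,A_3$ be independent bits that equal $1$ with probabilities $1/16$, $1/16$ and $1/2$. Take $(\xi_1,\xi_2,\xi_3)=(\lambda A_1,A_2,(\lambda-1)A_3)$, so that
\[
\tau=\lambda A_1+A_2+(1-\lambda)A_3,\qquad\eta=\lambda(A_1+A_2).
\]
The bound in Lemma~\ref{lem:noise} is a ratio of entropies, so we may measure them in bits. The binary entropy function satisfies $H_2(x)\leq x\,(\log_2(1/x)+1.45)$.

\emph{The cost.} If $A_1=A_2=0$, then $\tau\in\{0,1-\lambda\}$. If exactly one of them is $1$, then $\tau\in\{\lambda,1,2-\lambda\}$. These sets are disjoint by the assumption on $\lambda$. So $\eta$ is determined by $\tau$ and the product $A_1A_2$, and
\[
H(\eta\,|\,\tau)\leq H_2(1/256)\leq9.45/256.
\]

\emph{The saving.} The outcomes $(A_1,A_2,A_3)=(0,1,0)$ and $(1,0,1)$ both give $(\tau,\eta)=(1,\lambda)$, and each has probability $15/512$. Each therefore has conditional probability at most $1/2$, and
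\[
H(\xi_1,\xi_2,\xi_3\,|\,\tau,\eta)\geq15/256.
\]
Finally, $H(\tau)\leq1+2H_2(1/16)<1.7$. Lemma~\ref{lem:noise} bounds the capacity by $2-5.55/(256\cdot1.7)<1.99$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fano}}\label{sec:prooffano}

\begin{proofbody}
\emph{A nonlinear code.} The users other than $\bv$ know everything except $t_{\bv}$, so $c(\{\bv\})=1$. Let $f_{\bv}=1$ if $\be\in\{\boldsymbol 0,\bv\}$, and $f_{\bv}=0$ otherwise. User $\bv$ can compute this bit, and it sends $X_{\bv}=t_{\bv}+f_{\bv}$. We have $\sum_{\bv}f_{\bv}\bv=\be$: for $\be\neq\boldsymbol 0$ only one term is present, and for $\be=\boldsymbol 0$ the seven vectors add up to $\boldsymbol 0$. Hence $\sum_{\bv}X_{\bv}\bv$ is the demand, and $\mathcal C=\Rcut=\{R:R_{\bv}\geq1\text{ for all }\bv\}$.

\emph{Additive codes.} Put $W=\F_2^3\otimes\F_2^L$ and $W_{\bv}=\bv\otimes\F_2^L$. In a zero-error additive code the output is a sum of seven linear maps, one per user, and that of user $\bv$ has rank at most $LR_{\bv}$. Comparison with the demand shows that this map is
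\[
(\boldsymbol t_{\bv},\be)\mapsto\bv\otimes\boldsymbol t_{\bv}+\mathbf P_{\bv}\be,
\]
where $\mathbf P_{\bv}:W\to W$ vanishes on $W_{\bv}$ and $\sum_{\bv}\mathbf P_{\bv}=\mathbf I$. Its rank is $L+\rho_{\bv}$, where $\rho_{\bv}$ is the rank of the map that $\mathbf P_{\bv}$ induces on $W/W_{\bv}$.

View $\mathbf P_{\bv}$ as a $3\times3$ array of $L\times L$ blocks. The sum $\mathbf S_{\bv}$ of its diagonal blocks does not depend on the basis of $\F_2^3$. In a basis that starts with $\bv$, the first diagonal block is zero and the other two are submatrices of the induced map. So $\rank\mathbf S_{\bv}\leq2\rho_{\bv}$. Since $\sum_{\bv}\mathbf S_{\bv}=3\mathbf I_L=\mathbf I_L$, we get $\sum_{\bv}\rho_{\bv}\geq L/2$, and the sum-rate is at least $15/2$.
\end{proofbody}

\section{Discussion}\label{sec:discussion}

For matroidal observations, whether the cut-set bound is the capacity is now a question of linear algebra, and Theorem~\ref{thm:mds} settles it for scalar MDS codes. Three matters are not resolved here.

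\emph{The value above the bound.} When~\eqref{eq:stable} fails, we do not determine the capacity. Theorem~\ref{thm:gap} shows that the answer can depend on the error criterion. We have not optimized the constant $1.99$.

\emph{Characteristic three.} For $p=3$ the three harmonic values coincide, and the two sets of values of $\tau$ in Section~\ref{sec:proofgap} overlap. Among four-line instances, $p=3$ with $\lambda=-1$ is now the only case in which the vanishing-error capacity might equal $2$. We do not know whether it does.

\emph{Users that are not isolated.} In Proposition~\ref{prop:fano}, each message is a linear function plus a nonlinear function of data that the other side of a tight cut also knows. The bound on $I(\bz;\bw\,|\,\bo)$ in the proof of Lemma~\ref{lem:cut} holds without isolation. It suggests that such corrections may be the only nonlinearity that is ever useful at the cut-set bound, but we have not proved this.

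\end{document}
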